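\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FF}[2]{{}_3F_2\left[\genfrac..{0pt}{}{#1}{#2};1\right]}

\begin{document}
\title[Factorisation of ricocheted stable processes]{The matrix Wiener--Hopf factorisation\\ of ricocheted stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyprianou, Pardo and Vidmar introduced a real-valued ricocheted stable process and computed the matrix exponent of the Markov additive process behind it. We find the Wiener--Hopf factors of this matrix explicitly. More generally, we factorise the $N\times N$ exponent of a stable process that is ricocheted among $N$ half-lines by a generic routing matrix, when all half-lines but one carry the same positivity parameter. The inverse factors are Barnes integrals of reciprocal double beta functions against a Wilson weight. For $N=2$ they are ${}_3F_2(1)$ series, and the deep factorisation of the stable process is the case without ricochets. We deduce the exit and entrance laws of $(-1,1)$ and the laws of the points of closest and furthest reach.
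\end{abstract}

\keywords{Markov additive processes; matrix Wiener--Hopf factorisation; self-similar Markov processes; stable processes; Barnes integrals}
\subjclass[2020]{60G51, 60G52, 60G18, 47A68}

\maketitle

\section{Introduction}

\noindent A Markov additive process (MAP) with $N$ phases is a pair $(\xi,J)$, in which $J$ is a possibly killed Markov chain on $\{1,\dots,N\}$. The real-valued component $\xi$ evolves as a L\'evy process whose law depends on the current phase, and it may jump when the phase changes. The law of the pair is encoded by its matrix exponent $F$:
\[
\mathbf{E}_{0,i}[\ee^{z\xi_u};J_u=j]=(\ee^{uF(z)})_{ij},\qquad z\in\ii\mathbb{R},\ u\geq0 .
\]
Suppose that $J$ is irreducible. Let $\nu$ be its invariant law once killing is removed, and put $\Delta=\diag(\nu)$. The dual MAP has exponent $\Delta^{-1}F(-z)^{\top}\Delta$. The matrix Wiener--Hopf factorisation states that
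\begin{equation}\label{WH}
-F(z)=\Delta^{-1}\hat\kappa(z)^{\top}\Delta\,\kappa(-z),\qquad z\in\ii\mathbb{R};
\end{equation}
see \cite[Theorem 26]{DDK}, \cite{Iv} and \cite[Theorem 2.1]{DTW}. Here $-\kappa(-z)$ is the matrix exponent of the ascending ladder MAP, which records the successive maxima of $\xi$ and the phases in which they occur, and $\hat\kappa$ is the same object for the dual. Each of $\kappa$ and $\hat\kappa$ is defined up to left multiplication by a positive diagonal matrix, and \eqref{WH} holds for a suitable choice of these matrices.
\smallskip

\noindent When $N=1$ one can take logarithms in \eqref{WH}. Large families with explicit factors are then known, among them the hypergeometric \cite{KP} and double hypergeometric \cite{KPV} L\'evy processes. For matrices there is no general formula; see \cite{KAMR} for a survey. Apart from MAPs whose jumps in one direction are absent or have rational transforms, the only genuinely matrix-valued example that we know of is the deep factorisation of the stable process, together with its exponential tilts. It was found by Kyprianou \cite{deep1} and, at the level of potentials, by Kyprianou, Rivero and \c{S}eng\"ul \cite{deep2}, who suggested that it should belong to a larger family. The shortage of examples is also noted by D\"oring, Trottner and Watson \cite{DTW}.
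\smallskip

\noindent A natural candidate comes from Budd's ricocheted stable process \cite{Budd}. Kyprianou, Pardo and Vidmar \cite{KPV} extended it to a real self-similar Markov process $X^*$: whenever a stable process jumps over the origin, it is mirrored back with probability $\mathfrak p$ or $\hat{\mathfrak p}$, according to the direction of the jump. They computed the $2\times2$ exponent of the underlying MAP and wrote its entries in double hypergeometric form, but did not factorise it. The arguments of \cite{deep1,deep2} are not available here. They start from the known exit and entrance laws of a stable process for an interval, which rest on translation invariance, and $X^*$ has no such invariance.
\smallskip

\noindent Our objective is to factorise this exponent. We do so for a family of MAPs with any number of phases. It describes a stable process which, on each crossing of the origin, is sent to one of $N$ half-lines according to a routing matrix. All half-lines but one must carry the same positivity parameter. The routing matrix need be neither stochastic nor reversible. The idea is to superpose the scalar solutions of \cite{KPV} over complex values of the ricochet probability. The correct weight for the superposition is of Wilson type, and its $2N$ parameters are read off from the zeros of $\det F$.
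\smallskip

\noindent Several ingredients are classical. The link between the factorisation of periodic matrices and difference equations goes back to Birkhoff \cite{Bi}. Liouville's theorem is the usual way to identify Wiener--Hopf factors; see \cite{Ku,DTW}. The weight with four parameters is that of the de Branges--Wilson integral \cite{Wi,Ne}. Integral transforms with a kernel of our type act on symmetric difference equations in the work of Rains \cite{Ra}. Hypergeometric factorisations of other $2\times2$ meromorphic matrices appear in \cite{An}.
\smallskip

\noindent Section \ref{sec:main} defines the family and states the main results. Section \ref{sec:ss} recalls how ladder exponents govern first passage for self-similar Markov processes. Section \ref{sec:ric} applies the results to ricocheted stable processes, and Section \ref{sec:proofs} contains their proofs.

\section{Ricochet MAPs and their Wiener--Hopf factors}\label{sec:main}

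\noindent We write $\Gamma(x\pm y)=\Gamma(x+y)\Gamma(x-y)$. Let $P$ be an irreducible substochastic $N\times N$ matrix; for $N=1$, any $P\in[0,1]$ is allowed. Let $A$, $\hat A$ and $a_1,\dots,a_N$ be such that
\[
a_i,\qquad b_i:=A-a_i,\qquad \hat b_i:=\hat A-1+a_i
\]
all lie in $(0,1)$. Put $B_{ij}=\sin(\pi a_i)P_{ij}$. The \emph{ricochet MAP} with parameters $(A,\hat A,(a_i),P)$ is the MAP with exponent
\begin{equation}\label{F}
F(z)=\frac{\Gamma(A-z)\Gamma(\hat A+z)}{\pi}\Big(B-\diag\big(\sin\pi(a_i-z)\big)\Big).
\end{equation}
It is constructed as follows. In phase $i$, run the killed hypergeometric L\'evy process \cite{KP} with ladder exponents $\Gamma(A+\lambda)/\Gamma(a_i+\lambda)$ and $\Gamma(\hat A+\lambda)/\Gamma(1-a_i+\lambda)$. At its killing time, restart in phase $j$ with probability $P_{ij}$. On restarting, add the logarithm of a ratio of independent gamma variables with shapes $\hat A$ and $A$.
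\smallskip

\noindent The family is closed under negation and duality. By \eqref{F}, $(-\xi,J)$ has parameters $(\hat A,A,(1-a_i),P)$. The dual has the same parameters, except that $B$ becomes $\Delta^{-1}B^\top\Delta$, which has the same row sums as $B$.
\smallskip

\noindent Put $m=\sum_i\nu_i\cos(\pi a_i)$. If $P$ is stochastic, the mean drift of $\xi$ is $\Gamma(A)\Gamma(\hat A)m$. List, with multiplicity, the zeros in the strip $0<\Re z<2$ of
\begin{equation}\label{zeros}
\det\Big(B-\diag\big(\sin\pi(a_i-z)\big)\Big).
\end{equation}
If $P$ is stochastic, add to the list the point $0$ when $m\geq0$ and the point $2$ when $m\leq0$. We show in Lemma \ref{lem:zeros} that the list has $2N$ entries, say $\zeta_1,\dots,\zeta_{2N}$. They are found by solving a polynomial equation in $\ee^{\ii\pi z}$. For $(-\xi,J)$ and for the dual, the list consists of the points $2-\zeta_r$.
\smallskip

\noindent Now suppose that $a_2=\dots=a_N=a$, and put $\delta=a_1-a$. If $N=1$, take $a=a_1$. Define
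\begin{equation}\label{phi}
t=\frac{\lambda+a}{2}+\frac14,\qquad
G(\lambda)=\Gamma\Big(\frac{\lambda+A}{2}\Big)\Gamma\Big(\frac{\lambda+A+1}{2}\Big),\qquad
\varphi_\tau(\lambda)=\frac{\Gamma(t\pm\tau)}{G(\lambda)} .
\end{equation}
Thus $1/\varphi_\tau$ is a double beta function of $\lambda/2$ in the sense of \cite{KPV}, with complex parameters. Let
\[
M(\tau)=B+\diag\big(\cos\pi(2\tau+\delta),\cos2\pi\tau,\dots,\cos2\pi\tau\big),
\]
and let $v(\tau)$ be the first column of the adjugate of $M(\tau)$. Its entries $v_i(\tau)$ are polynomials in $\cos2\pi\tau$. The degree is $N-1$ for $i=1$ and at most $N-2$ otherwise. Finally, when $\delta\neq0$, set
\begin{equation}\label{bracket}
\gamma_r=\frac{\zeta_r-a}{2}-\frac14,\qquad
w(\tau)=\frac{\prod_{r=1}^{2N}\Gamma(\gamma_r\pm\tau)}{\Gamma(\pm2\tau)},\qquad
\langle f\rangle=\frac1{4\pi\ii}\int_{\mathcal C}f(\tau)w(\tau)\,\dd\tau .
\end{equation}
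Here $f$ is even, and $\mathcal C$ runs upwards and agrees with the imaginary axis outside a compact set. It has the sets $\gamma_r+\NN$ on its right and their negatives on its left. If $f$ contains the factor $\Gamma(t\pm\tau)$, the same is required of $t+\NN$. If some $2\gamma_r$ is an integer, $\langle f\rangle$ is defined by continuity in $\gamma_r$. Lemma \ref{lem:contour} shows that all of this makes sense under the hypothesis of our main result.

\begin{theorem}\label{main}
Consider a ricochet MAP with $a_2=\dots=a_N=a$. If $\delta\neq0$, assume that
\begin{equation}\tag{G}\label{G}
P\text{ and }P':=(P_{ij})_{i,j\geq2}\text{ have no common eigenvalue.}
\end{equation}
Then $\kappa$ can be normalised so that $\kappa_{ii}(\lambda)\sim(\lambda/2)^{b_i}$ as $\lambda\to\infty$, for every $i$. With this normalisation, $U(\lambda):=\kappa(\lambda)^{-1}$ is given for $\lambda>0$ as follows.

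{\tt a)} If $\delta=0$, then $U(\lambda)=\varphi_\Omega(\lambda)$, where $\Omega=\frac14I+\frac1{2\pi}\arcsin B$.

{\tt b)} If $\delta\neq0$, define linear functionals of the polynomial $p(x)=\sum_{k<N}c_kx^k$ by
\[
\ell_1(p)=(-2\pi^2)^{N-1}\Gamma(\delta)\,c_{N-1},\qquad
\ell_i(p)=\langle v_i(\tau)p(\tau^2)\rangle,\quad i\geq2 .
\]
There are unique polynomials $p_1,\dots,p_N$ of degree less than $N$ with $\ell_i(p_j)=\mathbf 1_{(i=j)}$, and
\begin{equation}\label{U}
U_{ij}(\lambda)=\big\langle v_i(\tau)\,p_j(\tau^2)\,\varphi_\tau(\lambda)\big\rangle,
\qquad
\det U(\lambda)=G(\lambda)^{-N}\prod_{r=1}^{2N}\Gamma\Big(\frac{\lambda+\zeta_r}{2}\Big).
\end{equation}

{\tt c)} The dual MAP satisfies the same hypotheses, so $\hat\kappa^{-1}$ is given by the same formulae with the dual parameters. With both factors normalised in this way,
\[
-F(z)=2^{A+\hat A-1}\,\Delta^{-1}\hat\kappa(z)^\top\Delta\,\kappa(-z),\qquad z\in\ii\mathbb R .
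\]
\end{theorem}

\noindent In {\tt a)}, $\arcsin B$ is defined by its power series, which converges because $B$ is substochastic. This is the commutative case, and the substance of the theorem is {\tt b)}. Condition \eqref{G} holds for generic $P$. It says that the first basis vector is cyclic for both $P$ and $P^\top$. Under it, no constant change of basis makes $F$ block triangular, so the problem does not split into smaller ones.
\smallskip

\noindent For two phases, \eqref{G} follows from irreducibility and there is no constraint on $a_1,a_2$. The integrals can then be evaluated.

\begin{corollary}\label{two}
Let $N=2$ and $a_1\neq a_2$, and number $\zeta_1,\dots,\zeta_4$ in any order. For $\{i,j\}=\{1,2\}$ and $\lambda>0$, put
\[
d=a_j-a_i,\qquad \mu_{rs}=\frac{\zeta_r+\zeta_s-1}{2}-a_i,\qquad c=\frac{\lambda+1-\zeta_4}{2}+a_j,
\]
and $\Lambda=G(\lambda)^{-1}\prod_{r=1}^3\Gamma((\lambda+\zeta_r)/2)$. Then
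\begin{align*}
U_{ii}(\lambda)&=\frac{\Lambda}{\Gamma(c)}\,\FF{\mu_{12},\ \mu_{13},\ \mu_{23}}{d,\ c},\\
U_{ij}(\lambda)&=\frac{B_{ij}\prod_{1\leq r<s\leq4}\Gamma(1+\mu_{rs})}{2\pi^2\,\Gamma(1+d)\Gamma(2+d)}\,
\frac{\Lambda}{\Gamma(c+1)}\,\FF{\mu_{12}+1,\ \mu_{13}+1,\ \mu_{23}+1}{d+2,\ c+1},
\end{align*}
the first formula being read as a limit if $c=0$.
\end{corollary}

\noindent For general $a_1,\dots,a_N$ we have no closed form. We do have the following recurrence, which is also the first step in the proof of Theorem \ref{main}.

\begin{proposition}\label{rec}
For every ricochet MAP there are constant matrices $Q_0,Q_1$ such that
\[
(\lambda+A)(\lambda+A+1)\,\kappa(\lambda)=(\lambda^2I+\lambda Q_1+Q_0)\,\kappa(\lambda+2),\qquad\lambda>0 .
\]
\end{proposition}

\noindent A parameter count, which we offer only as a heuristic, suggests why one exceptional phase is the natural limit for a formula like \eqref{U}. Suppose that the $a_i$ take at least two values, with multiplicities $n_k$. Up to changes of basis commuting with $\diag(a_i)$, the matrix $P$ has $N^2-\sum n_k^2+1$ parameters. The zeros $\zeta_r$, whose sum is fixed, account for $2N-1$ of them. The two numbers agree exactly when the multiplicities are $N-1$ and $1$. This is the analogue of rigidity in the sense of Katz \cite{Ka}.

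\section{Self-similar Markov processes}\label{sec:ss}

\noindent Consider $N$ half-lines, or rays, issued from a common origin. A point is a pair consisting of a radius and a ray. Given a MAP and $\alpha>0$, the Lamperti--Kiu transform
\[
(R_u,\Theta_u)=(\exp\xi_{\eta_u},J_{\eta_u}),\qquad
\eta_u=\inf\Big\{y>0:\int_0^y\ee^{\alpha\xi_x}\,\dd x>u\Big\},
\]
defines a self-similar Markov process of index $\alpha$ on the rays, up to its absorption at the origin. For $N=2$ the state space is $\mathbb R\setminus\{0\}$; see \cite{CPR,DDK}.
\smallskip

\noindent The time change does not affect first passage positions, and these are described by the ladder exponent. Let $T_\ell=\inf\{u:\xi_u>\ell\}$. For distinct $q,\beta>0$ one has the matrix Pecherskii--Rogozin identity
\begin{equation}\label{PR}
\int_0^\infty\ee^{-q\ell}\,\mathbf E_{0,i}\big[\ee^{-\beta(\xi_{T_\ell}-\ell)};T_\ell<\infty,J_{T_\ell}=j\big]\dd\ell
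=\frac{\big(\kappa(q)^{-1}\kappa(\beta)-I\big)_{ij}}{\beta-q}.
\end{equation}
We recall its proof. The potential measure $\mathsf U$ of the ladder MAP has Laplace transform $\kappa^{-1}$, and the ladder MAP passes above $\ell$ in the state $(\xi_{T_\ell},J_{T_\ell})$. The strong Markov property gives, in matrix notation,
\[
\int_{(\ell,\infty)}\ee^{-\beta x}\,\mathsf U(\dd x)=\mathbf E\big[\ee^{-\beta\xi_{T_\ell}};T_\ell<\infty,J_{T_\ell}\big]\,\kappa(\beta)^{-1}.
\]
Multiplying by $\ee^{(\beta-q)\ell}$ and integrating in $\ell$ yields \eqref{PR}.

\section{Ricocheted stable processes}\label{sec:ric}

\noindent Fix $\alpha\in(0,2)$ and an irreducible substochastic matrix $P$. Fix also $\rho_1,\dots,\rho_N$ such that $\alpha\rho_i$ and $\alpha\hat\rho_i$ lie in $(0,1)$, where $\hat\rho_i=1-\rho_i$. On ray $i$, let the radius evolve as a strictly $\alpha$-stable process with positivity parameter $\rho_i$, normalised as in \cite{KPV}. When the radius jumps to a negative value $-y$, move the process to radius $y$ on ray $j$ with probability $P_{ij}$, and kill it with the remaining probability. We call the result $(R,\Theta)$ the \emph{ricocheted stable process on $N$ rays}.

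\begin{proposition}
The process $(R,\Theta)$ is the Lamperti--Kiu transform of the ricochet MAP with parameters $(\alpha,1,(\alpha\hat\rho_i),P)$.
\end{proposition}
\begin{proof}
The argument is that of \cite[Proposition 4.3]{KPV}. The stable process killed below $0$ corresponds to the hypergeometric process described after \eqref{F}, with $A=\alpha$, $\hat A=1$ and $a_i=\alpha\hat\rho_i$; see \cite{CC}. At the crossing, the ratio of overshoot to undershoot is independent of the past and has moments $\Gamma(\alpha-z)\Gamma(1+z)/\Gamma(\alpha)$; see \cite{CPR}. Concatenating over the crossings gives the construction of Section \ref{sec:main}.
\end{proof}

\noindent The process $X^*$ of \cite{KPV} is the case
\[
N=2,\qquad(\rho_1,\rho_2)=(\rho,\hat\rho),\qquad
P=\begin{pmatrix}\mathfrak p&1-\mathfrak p\\1-\hat{\mathfrak p}&\hat{\mathfrak p}\end{pmatrix}.
\]
Its modulating chain is irreducible precisely when $\mathfrak p,\hat{\mathfrak p}<1$, and its dual MAP is then $(-\xi,J)$. Section \ref{sec:main} therefore gives its factorisation for the whole of this range.

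\begin{corollary}
Let $\mathfrak p,\hat{\mathfrak p}\in[0,1)$. The matrix exponent of $X^*$ factorises as
\[
-F(z)=2^\alpha\Delta^{-1}\hat\kappa(z)^\top\Delta\,\kappa(-z),\qquad
\Delta\propto\diag\big((1-\hat{\mathfrak p})\sin\pi\alpha\rho,\ (1-\mathfrak p)\sin\pi\alpha\hat\rho\big).
\]
The inverses of the ladder exponents are given by Corollary \ref{two}, or by Theorem \ref{main}\,{\tt a)} if $\rho=1/2$. For $\kappa$ take $A=\alpha$ and $(a_1,a_2)=(\alpha\hat\rho,\alpha\rho)$. For $\hat\kappa$ take $A=1$, and replace $a_i$ by $1-a_i$ and $\zeta_r$ by $2-\zeta_r$. The numbers $x=\tan(\pi\zeta_r/2)$ are the roots of
\[
\big(1-\mathfrak p-2x\cot\pi\alpha\hat\rho-(1+\mathfrak p)x^2\big)\big(1-\hat{\mathfrak p}-2x\cot\pi\alpha\rho-(1+\hat{\mathfrak p})x^2\big)=(1-\mathfrak p)(1-\hat{\mathfrak p})(1+x^2)^2,
\]
where a drop in degree is counted as a root at infinity.\qed
\end{corollary}

\noindent One root is $x=0$, so only a cubic has to be solved. We next record the fluctuation identities. For $X^*$ they give the exit and entrance laws of $(-1,1)$, and the laws of the points of furthest and closest reach.

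\begin{corollary}\label{fluct}
Suppose that $\rho_2=\dots=\rho_N$, and assume \eqref{G} if $\rho_1$ differs from this value. Let $U$ and $\underline U$ be the matrices of Theorem \ref{main} for the parameters $(\alpha,1,(\alpha\hat\rho_i),P)$ and $(1,\alpha,(1-\alpha\hat\rho_i),P)$ respectively. Write $\mathbb E_{x,i}$ for expectation when starting at radius $x$ on ray $i$.
\begin{enumerate}[(i)]
\item Let $T^+=\inf\{u:R_u>1\}$ and $T^-=\inf\{u:0<R_u<1\}$. For distinct $q,\beta>0$,
\begin{align*}
\int_0^1x^{q-1}\,\mathbb E_{x,i}\big[R_{T^+}^{-\beta};T^+<\infty,\Theta_{T^+}=j\big]\dd x&=\frac{(U(q)U(\beta)^{-1}-I)_{ij}}{\beta-q},\\
\int_1^\infty x^{-q-1}\,\mathbb E_{x,i}\big[R_{T^-}^{\beta};T^-<\infty,\Theta_{T^-}=j\big]\dd x&=\frac{(\underline U(q)\underline U(\beta)^{-1}-I)_{ij}}{\beta-q}.
\end{align*}
\item Suppose that $P$ is not stochastic or that $m<0$. Let $\overline R$ be the supremum of the radius, attained on the ray $\overline\Theta$. Then, for $\lambda>0$,
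\[
\mathbb E_{1,i}\big[\overline R^{\,-\lambda};\overline\Theta=j\big]=U_{ij}(\lambda)\,\big(U(0+)^{-1}\mathbf 1\big)_j .
\]
\item Suppose that $P$ is not stochastic or that $m>0$. Let $\underline R$ be the infimum of the radius before killing, attained on the ray $\underline\Theta$. Then, for $\lambda>0$,
\[
\mathbb E_{1,i}\big[\underline R^{\lambda};\underline\Theta=j\big]=\underline U_{ij}(\lambda)\,\big(\underline U(0+)^{-1}\mathbf 1\big)_j .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is \eqref{PR} for $\xi$ and $-\xi$. In (ii), $(\log\overline R,\overline\Theta)$ is the last state of the ladder MAP, which is killed at rate $(\kappa(0)\mathbf 1)_j$ in phase $j$. Its law is therefore $\mathsf U_{ij}(\dd x)(\kappa(0)\mathbf 1)_j$. Part (iii) is (ii) for $-\xi$.
\end{proof}

\noindent We close this section with some special cases. First, take $\mathfrak p=\hat{\mathfrak p}=0$, so that $X^*$ is a stable process, and suppose that $\alpha<1$ and $\rho\ne1/2$. The zeros are $(0,\alpha,\alpha+1,1)$. With $d=\alpha(\rho-\hat\rho)$, Corollary \ref{two} reads
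\[
U_{11}(\lambda)=\frac{\Gamma(\lambda/2)}{\Gamma(\lambda/2+\alpha\rho)}\,\FF{(d-1)/2,\ d/2,\ \alpha\rho}{d,\ \lambda/2+\alpha\rho}.
\]
Now ${}_2F_1(\frac{d-1}2,\frac d2;d;1-y^2)=(2/(1+y))^{d-1}$. By Euler's integral, $U_{11}$ is thus the Laplace transform of a multiple of $(1-\ee^{-x})^{\alpha\rho-1}(1+\ee^{-x})^{\alpha\hat\rho}$. This is the potential density found in \cite{deep2}.
\smallskip

\noindent Second, allowing killing gives information about the stable process itself. Keep $(\rho_1,\rho_2)=(\rho,\hat\rho)$ and take $P_{11}=P_{22}=0$, $P_{12}=P_{21}=\theta\in(0,1]$. Each path is then weighted by $\theta$ to the power of its number of sign changes. Hence Corollary \ref{fluct}(i) gives the joint law of the exit position from $(-1,1)$ and the number of sign changes up to the exit. The zeros are $(\alpha\pm\epsilon)/2$ and $1+(\alpha\pm\epsilon)/2$, where
\[
\epsilon=\frac1\pi\arccos\big(\cos\pi\alpha(\rho-\hat\rho)-2\theta^2\sin(\pi\alpha\rho)\sin(\pi\alpha\hat\rho)\big).
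\]

\noindent Third, the case $N>2$ also has a meaning on the real line. Take $\rho_1=\rho$ and $\rho_i=\hat\rho$ for $i\geq2$, and identify the rays $2,\dots,N$ with $(-\infty,0)$. The ricochets on the negative side are then decided by a hidden Markov chain instead of independent coins.
\smallskip

\noindent Finally, for $N=1$, Theorem \ref{main}\,{\tt a)} shows that the two gamma quotients in the exponent of Budd's process are its Wiener--Hopf factors for all parameters. This scalar statement was conjectured after Proposition 4.1 of \cite{KPV}.

\section{Proofs of main results}\label{sec:proofs}

\noindent We use some standard facts about ladder exponents; see \cite{DDK,DTW}. The matrix $\kappa$ is analytic for $\Re\lambda>0$. It is continuous and $O(1+|\lambda|)$ for $\Re\lambda\geq0$, where its off-diagonal entries are bounded. Its diagonal entries are Bernstein functions. For a ricochet MAP they are unbounded, because $0$ is regular for $(0,\infty)$ in every phase. Consequently $\kappa(\lambda)^{-1}\to0$ as $\lambda\to+\infty$.
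\smallskip

\noindent Call the MAP \emph{strictly killed} if every row sum of $P$ is less than $1$. The ladder potential measures are then finite, so $\kappa^{-1}$ and $\hat\kappa^{-1}$ exist and are bounded for $\Re\lambda\geq0$. We reach the general case by replacing $P$ with $\theta P$ and letting $\theta\uparrow1$. This replacement inserts in \eqref{PR} a factor $\theta$ for each restart up to time $T_\ell$. Writing $\kappa_\theta$ for the new ladder exponent, monotone convergence gives
\begin{equation}\label{limit}
\lim_{\theta\uparrow1}\kappa_\theta(q)^{-1}\kappa_\theta(\beta)=\kappa(q)^{-1}\kappa(\beta),\qquad q,\beta>0 .
\end{equation}

\subsection{Proof of Proposition \ref{rec}}

Suppose first that the MAP is strictly killed. Put $H(\lambda)=\Delta^{-1}\hat\kappa(-\lambda)^\top\Delta$ for $\Re\lambda\leq0$. By \eqref{WH} and Morera's theorem, the formula
\begin{equation}\label{cont}
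\kappa(\lambda)=-H(\lambda)^{-1}F(-\lambda),\qquad\Re\lambda\leq0,
\end{equation}
continues $\kappa$ meromorphically to $\mathbb C$. Its poles are simple and lie in $-A-\NN$. Let
\[
Q(\lambda)=(\lambda+A)(\lambda+A+1)\,\kappa(\lambda)\kappa(\lambda+2)^{-1}.
\]
For $\Re\lambda\geq-2$ the prefactor removes the poles of $\kappa$, since $A>0$. So $Q$ is analytic there, and Stirling's formula shows that it is polynomially bounded. For $\Re\lambda\leq-2$ we use \eqref{cont} twice. The trigonometric matrix in \eqref{F} has period $2$ and cancels, leaving
\[
Q(\lambda)=(\hat A-\lambda-1)(\hat A-\lambda-2)\,H(\lambda)^{-1}H(\lambda+2).
\]
Hence $Q$ is entire and polynomially bounded, and so it is a polynomial. As $\lambda\to+\infty$,
\[
\kappa(\lambda)\kappa(\lambda+2)^{-1}=I-\big(\kappa(\lambda+2)-\kappa(\lambda)\big)\kappa(\lambda+2)^{-1}\to I,
\]
because the difference in brackets is bounded. Thus $Q$ is monic and quadratic.
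\smallskip

\noindent In general, \eqref{limit} shows that $\kappa(1)^{-1}Q(\lambda)\kappa(1)$ is the pointwise limit on $(0,\infty)$ of the corresponding monic quadratics for $\theta P$. It is therefore monic and quadratic too.\qed

\subsection{A verification lemma}

The recurrence lets us recognise $\kappa^{-1}$ from its growth in a single strip.

\begin{lemma}\label{lem:ver}
Suppose that the MAP is strictly killed. Let $V$ be a meromorphic $N\times N$ matrix function on $\mathbb C$ with the following properties.
\begin{enumerate}[label={\rm(V\arabic*)}]
\item $V(\lambda)$ has no poles in $\Re\lambda\geq0$, and $F(-\lambda)V(\lambda)$ has none in $\Re\lambda\leq0$.
\item $V(\lambda+2)=V(\lambda)K(\lambda)$, where $K$ is rational and $K(\infty)=I$.
\item $V$ is polynomially bounded in some vertical strip of width $2$ in the right half-plane, and $V(\lambda)\to0$ as $\lambda\to+\infty$.
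\end{enumerate}
Then $\kappa V$ is constant.
\end{lemma}
\begin{proof}
By (V1) and \eqref{cont}, $E=\kappa V$ is entire. By (V3), it is polynomially bounded in the strip. By (V2) and Proposition \ref{rec}, $E(\lambda+2)$ is obtained from $E(\lambda)$ by multiplying on each side by a rational matrix equal to $I$ at infinity. So there is a constant $C\geq1$ such that
\[
\|E(\lambda)\|\leq(1+C/|\lambda|)\,\|E(\lambda\pm2)\|,\qquad|\lambda|\geq C .
\]
Starting from any $\lambda$, move horizontally towards the strip in steps of $2$, stopping on reaching the strip or the disc of radius $C$. The reciprocal moduli of the points visited on the way have sum $O(\log(2+|\lambda|))$. Hence $E$ is polynomially bounded on $\mathbb C$, and is a polynomial. On the positive axis $E(\lambda)=o(\lambda)$, so $E$ is constant.
\end{proof}

\subsection{The zeros and the contour}

\begin{lemma}\label{lem:zeros}
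The list $(\zeta_r)$ has $2N$ entries. They represent, with multiplicity, all zeros of \eqref{zeros} modulo $2$, and $\sum_r\zeta_r=N+2\sum_ia_i$. The list for $\theta P$ converges to that for $P$ as $\theta\uparrow1$.
\end{lemma}
\begin{proof}
Replace $B$ by $\theta B$ in \eqref{zeros}, where $\theta\in[0,1]$. The result is $\ee^{-\ii\pi Nz}$ times a polynomial of degree $2N$ in $\ee^{\ii\pi z}$, whose leading and constant coefficients are non-zero and independent of $\theta$. So there are $2N$ zeros modulo $2$. They move continuously with $\theta$, and their sum is constant modulo $2$.

Since $|\sin\pi(a_i-\ii y)|^2=\sin^2\pi a_i+\sinh^2\pi y$, the matrix is strictly diagonally dominant at $z=\ii y$ unless $\theta=1$ and $y=0$. In that case it is singular if and only if $P$ is stochastic. At $\theta=0$ the zeros in the strip are $a_i$ and $a_i+1$. This proves the lemma when $P$ is not stochastic.

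Let $P$ be stochastic. By the Perron--Frobenius theorem, near $(\theta,z)=(1,0)$ the determinant is a non-vanishing multiple of the leading eigenvalue $\chi_\theta(z)$ of the matrix exponent. This eigenvalue is analytic, and real for real $z$. We have $\chi_\theta(0)<0$ for $\theta<1$ and $\chi_1(0)=0$. Moreover, $\chi_1'(0)=\Gamma(A)\Gamma(\hat A)m$ is the mean drift and $\chi_1''(0)>0$ is the asymptotic variance \cite[Section XI.2]{As}. If $m\neq0$, exactly one zero therefore tends to $0$ as $\theta\uparrow1$, and it has the sign of $m$. If $m=0$, two zeros tend to $0$, one from each side. A zero approaching $0$ from the left corresponds to one approaching $2$ inside the strip. This is the rule by which the list was defined.
\end{proof}

\noindent From now on $a_2=\dots=a_N=a$. With $t$ as in \eqref{phi}, the duplication formula gives
\begin{equation}\label{FM}
F(-\lambda)=2^{A+\lambda-1}\pi^{-3/2}\,\Gamma(\hat A-\lambda)\,G(\lambda)\,M(t).
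\end{equation}
Let $D=\det M$. By Lemma \ref{lem:zeros}, the zeros of $D$ modulo $1$ are the points $-\gamma_r$, and $\sum_r\gamma_r=\delta$. Comparing leading coefficients in $\ee^{2\pi\ii\tau}$, we get
\begin{equation}\label{D}
D(\tau)=(-2)^N\prod_{r=1}^{2N}\sin\pi(\gamma_r+\tau).
\end{equation}
The vector $v$ is even and $1$-periodic, and only the $(1,1)$ entry of $M$ can fail to be even. So, with $\mathbf e_1$ the first basis vector,
\begin{equation}\label{odd}
M(\tau)v(\tau)=D(\tau)\mathbf e_1,\qquad D(-\tau)-D(\tau)=2\sin(\pi\delta)\sin(2\pi\tau)\,v_1(\tau).
\end{equation}
Call $P$ \emph{exceptional} if some $2\gamma_r$ is an integer.

\begin{lemma}\label{lem:contour}
Assume $\delta\neq0$ and \eqref{G}.
\begin{enumerate}[(i)]
\item If $r\neq s$, then $\gamma_r+\gamma_s\notin\ZZ$. In particular, $\mathcal C$ exists unless $P$ is exceptional.
\item If $P$ is exceptional, $\langle f\rangle$ extends continuously to its parameters $(\gamma_r)$. The extension is an integral of $fw$ over a fixed contour plus a finite linear combination of values of $f$.
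\item For $\theta\in(0,1)$ the matrix $\theta P$ satisfies \eqref{G}, and it is exceptional for only finitely many $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $x=-\cos(2\pi\tau)/\sin(\pi a)$. Then $v_1$ is a non-zero multiple of $\det(P'-xI)$. At a zero of $v_1$, the value of $D$ is a non-zero multiple of $\det(P-xI)$. So, by \eqref{G}, $D$ and $v_1$ have no common zero.

Suppose that $\gamma_r+\gamma_s\in\ZZ$. Then $D(\pm\gamma_r)=0$, and \eqref{odd} forces $2\gamma_r\in\ZZ$. If $r\ne s$, it follows that $\gamma_s-\gamma_r\in\ZZ$, so that $\gamma_r$ is a multiple zero of $D$. But differentiating \eqref{odd} at $\gamma_r$ gives $|D'(\gamma_r)|=2\pi|\sin(\pi\delta)v_1(\gamma_r)|\neq0$.

(ii) Fix a contour that avoids $\frac12\ZZ$ and separates, in the required way, the poles of all gamma factors other than those with $2\gamma_r\in\ZZ$. For nearby parameters, $\langle f\rangle$ is the integral over this contour plus finitely many residues at points $\pm(\gamma_r+n)$, for those $r$. Each residue is a constant multiple of
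\[
f(\gamma_r+n)\,\frac{\Gamma(2\gamma_r+n)}{\Gamma(\pm2(\gamma_r+n))}\prod_{s\neq r}\Gamma\big(\gamma_s\pm(\gamma_r+n)\big).
\]
The fraction is entire in $\gamma_r$, since $1/\Gamma(\pm x)=-x\sin(\pi x)/\pi$. The product is regular by (i).

(iii) Condition \eqref{G} is invariant under scaling. The matrix $\theta P$ is exceptional when $D(0)D(1/2)=0$. This means that $\theta$ or $-\theta$ is a root of
\[
x\mapsto\det(I+xB)+(\cos\pi\delta-1)\det(I+xB'),\qquad B'=(B_{ij})_{i,j\geq2}.
\]
If this polynomial vanished identically, then $\cos\pi\delta=0$, and $B$ and $B'$ would have the same spectral radius. That is impossible because $B$ is irreducible.
\end{proof}

\subsection{The Barnes integrals}

Assume $\delta\neq0$ and \eqref{G}. For large $\Re t$, define
\[
Y_k(t)=\big\langle\tau^{2k}\,\Gamma(t\pm\tau)\,v(\tau)\big\rangle,\qquad k\in\NN,
\]
and let $Y$ be the matrix with columns $Y_0,\dots,Y_{N-1}$. By Stirling's formula, $wv_1$ is polynomially bounded on $\mathcal C$, and $wv_i$ decays exponentially for $i\geq2$. So these integrals converge, as do those defining $\ell_i$. Let $L$ be the matrix with entries $L_{ik}=\ell_i(x^k)$, for $1\leq i\leq N$ and $0\leq k<N$.

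\begin{lemma}\label{lem:Y}
\begin{enumerate}[(i)]
\item If $P$ is not exceptional, $Y$ is meromorphic on $\mathbb C$ with poles in $\bigcup_r(-\gamma_r-\NN)$, and $M(t)Y(t)$ is entire.
\item $Y(t+1)=Y(t)(t^2I-C_t)$, where the matrix $C_t$ is affine in $t$ and $\det(t^2I-C_t)=\prod_r(t+\gamma_r)$.
\item For large $t_0$, $\ee^{\pi|\Im t|}Y(t)$ is polynomially bounded in the strip $t_0\leq\Re t\leq t_0+1$.
\item As $t\to+\infty$, we have $Y_{1k}(t)\sim y_k\Gamma(t)^2t^{\delta+k+1-N}$ with $y_k\neq0$, and
\[
Y(t)=\Gamma(t)^2\diag(t^\delta,1,\dots,1)\,(L+o(1)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h(\tau)=\prod_r\Gamma(\gamma_r+\tau)/\Gamma(1-\gamma_r+\tau)$. By \eqref{D} and the reflection formula, $D(-\tau)\prod_r\Gamma(\gamma_r\pm\tau)=(-2\pi^2)^Nh(\tau)$. Together with \eqref{odd}, this gives
\begin{align}
w(\tau)D(\tau)&=-\tfrac2\pi(-2\pi^2)^N\,\tau\sin(2\pi\tau)\,h(-\tau),\label{wD}\\
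w(\tau)v_1(\tau)&=2k_N\,\tau\big(h(\tau)-h(-\tau)\big),\qquad k_N=(-2\pi^2)^{N-1}\Gamma(\delta)\Gamma(1-\delta).\label{wv}
\end{align}

(i) Deforming $\mathcal C$ continues $Y_k$ analytically to all $t$ for which the poles can be separated. Now fix a contour that separates the poles of $w$. The continuation equals the integral over this contour, plus residues at those points $\pm(t+n)$, $n\in\NN$, that lie on its wrong side. Since $w$ and $v$ are even and $v$ is periodic, each residue is a constant multiple of
\begin{equation}\label{res}
(t+n)^{2k}\,\Gamma(2t+n)\,w(t+n)\,v(t).
\end{equation}
Such a term occurs only where $t+n\notin\bigcup_r(\gamma_r+\NN)$. The poles of $\Gamma(2t+n)$ are cancelled by the factor $\sin2\pi t$ in $w(t+n)$. So \eqref{res} can have poles only in $\bigcup_r(-\gamma_r-\NN)$.

By \eqref{odd} and \eqref{wD}, multiplying \eqref{res} by $M(t)$ gives a constant multiple of
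\[
(t+n)^{2k+1}\,\Gamma(2t+n)\sin(2\pi t)\,h(-t-n)\,\mathbf e_1 .
\]
This is analytic where $t+n\notin\bigcup_r(\gamma_r+\NN)$. For any given $t$, the fixed contour may be chosen to avoid the points $\pm(t+n)$. This proves (i).
\smallskip

(ii) For any finite list $g=(g_r)$, let $w_g$ be the weight in \eqref{bracket} with parameters $g$. Define a polynomial $\mathcal R_g$ and a function $S_g$ by
\[
\mathcal R_g(\tau^2)=\frac{\prod_r(g_r+\tau)-\prod_r(g_r-\tau)}{2\tau},\qquad S_g(\tau)=\frac{w_{g+1/2}(\tau)}{2\tau}.
\]
Since $w_g(\tau)=-\frac2\pi\tau\sin(2\pi\tau)\prod_r\Gamma(g_r\pm\tau)$, the functional equation of the gamma function gives
\begin{equation}\label{pearson}
w_g(\tau)\mathcal R_g(\tau^2)=S_g(\tau-\tfrac12)-S_g(\tau+\tfrac12).
\end{equation}
Take $g=(t,\gamma_1,\dots,\gamma_{2N})$, multiply by the periodic vector $v$, and integrate over $\mathcal C$. Both of the contours $\mathcal C\pm\frac12$ separate the poles of $S_g$, so the two terms on the right cancel. Hence
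\[
\big\langle\mathcal R_g(\tau^2)\,\Gamma(t\pm\tau)\,v(\tau)\big\rangle=0 .
\]
By continuity this holds for exceptional $P$ as well.

The polynomial $\mathcal R_g$ is monic of degree $N$, with coefficients affine in $t$. The last display thus expresses $Y_N$ in terms of $Y_0,\dots,Y_{N-1}$. Also $Y_k(t+1)=t^2Y_k(t)-Y_{k+1}(t)$. This gives the recurrence, with $C_t$ the companion matrix of $\mathcal R_g$. Finally, $\det(t^2I-C_t)=\mathcal R_g(t^2)=\prod_r(t+\gamma_r)$.
\smallskip

(iii) For $t$ in the strip and $\tau\in\mathcal C$, Stirling's formula gives
\[
|\Gamma(t\pm\tau)|\leq C(1+|t|+|\tau|)^C\ee^{-\pi\max(|\Im t|,|\Im\tau|)}.
\]
The claim follows because $wv$ is polynomially bounded on $\mathcal C$.
\smallskip

(iv) As $t\to+\infty$, $\Gamma(t\pm\tau)/\Gamma(t)^2$ tends to $1$ locally uniformly in $\tau$, and it is bounded by $1$ on the imaginary axis. For $i\geq2$, dominated convergence gives $Y_{ik}(t)/\Gamma(t)^2\to L_{ik}$.

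For the first row we use \eqref{wv}. Its two terms contribute equally, as the substitution $\tau\mapsto-\tau$ shows. The function $h$ has no poles to the right of $\mathcal C$. So, for large real $t$,
\[
Y_{1k}(t)=\frac{2k_N}{2\pi\ii}\int_{\Re\tau=\sqrt t}\Gamma(t\pm\tau)\,\tau^{2k+1}h(\tau)\,\dd\tau .
\]
This identity extends to exceptional $P$ by applying it to $\theta P$ and letting $\theta\uparrow1$. Substitute $\tau=\sigma\sqrt t$, where $\sigma=1+\ii y$. Then $h(\tau)\sim\tau^{2\delta-2N}$ uniformly in $y$, and $\Gamma(t\pm\tau)/\Gamma(t)^2\to\ee^{\sigma^2}$.

To dominate the integrand, recall that $|\Gamma(x+\ii u)|^2=\Gamma(x)^2\prod_{n\geq0}(1+u^2/(x+n)^2)^{-1}$ for $x>0$. Keeping only the factors with $n\leq2t$ in $\Gamma(t+\tau)$, we get
\[
\frac{|\Gamma(t\pm\tau)|}{\Gamma(t)^2}\leq\frac{\Gamma(t\pm\sqrt t)}{\Gamma(t)^2}\Big(1+\frac{y^2}{16t}\Big)^{-t/2}.
\]
The first factor on the right is bounded, and the second decreases in $t$. Dominated convergence and Hankel's formula, in the variable $\sigma^2$, now give
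\[
\frac{Y_{1k}(t)}{\Gamma(t)^2t^{\delta+k+1-N}}\longrightarrow\frac{2k_N}{2\pi\ii}\int_{\Re\sigma=1}\ee^{\sigma^2}\sigma^{2(k+\delta-N)+1}\,\dd\sigma=\frac{k_N}{\Gamma(N-k-\delta)}=:y_k .
\]
This is non-zero because $0<|\delta|<1$. Moreover $y_{N-1}=(-2\pi^2)^{N-1}\Gamma(\delta)$. Hence $Y_{1k}(t)/(\Gamma(t)^2t^\delta)\to L_{1k}$ for every $k<N$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $\delta=0$, put $V(\lambda)=\varphi_\Omega(\lambda)$ and $L=I$. If $\delta\neq0$, put $V(\lambda)=Y(t)/G(\lambda)$. Since $\Gamma(t)^2/G(\lambda)\sim(\lambda/2)^{a-A}$, in both cases
\begin{equation}\label{asy}
V(\lambda)=\diag\big((\lambda/2)^{-b_i}\big)\,(L+o(1)),\qquad\lambda\to+\infty .
\end{equation}

\noindent We first show that $E:=\kappa V$ is constant. Suppose to begin with that the MAP is strictly killed and, if $\delta\neq0$, that $P$ is not exceptional. We check the hypotheses of Lemma \ref{lem:ver}.
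\smallskip

\noindent Let $\delta\neq0$. By Lemma \ref{lem:Y}(i), the poles of $V$ lie in $\bigcup_r(-\zeta_r-2\NN)$, hence in the open left half-plane. The same part of that lemma, with \eqref{FM}, shows that $F(-\lambda)V(\lambda)$ has no poles in $\Re\lambda\leq0$. This is (V1). Since $G(\lambda+2)=\frac14(\lambda+A)(\lambda+A+1)G(\lambda)$, Lemma \ref{lem:Y}(ii) gives (V2). Lemma \ref{lem:Y}(iii), Stirling's formula for $G$ and \eqref{asy} give (V3).
\smallskip

\noindent Let $\delta=0$. Every eigenvalue $\mu$ of $B$ has $|\mu|<\sin\pi a$, and so $|\arcsin\mu|\leq\arcsin|\mu|<\pi\min(a,1-a)$. The eigenvalues of $\Omega$ therefore have real parts in $(0,\frac14+\frac a2)$, and $V$ has no poles in $\Re\lambda\geq0$. Since $\cos2\pi\Omega=-B$,
\[
M(t)\,\Gamma(t\pm\Omega)=-2\sin\pi(t+\Omega)\,\sin\pi(t-\Omega)\,\Gamma(t\pm\Omega)
\]
is entire. With \eqref{FM}, this is (V1). Property (V2) follows from $\Gamma(t+1\pm\Omega)=\Gamma(t\pm\Omega)(t^2-\Omega^2)$, and (V3) from Stirling's formula.
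\smallskip

\noindent Now let $P$ be general, and let $V_\theta$ be the function $V$ for $\theta P$. By Lemma \ref{lem:contour}(iii), what we have just proved applies for all $\theta<1$ close to $1$. It gives
\[
\kappa_\theta(q)^{-1}\kappa_\theta(\beta)V_\theta(\beta)=V_\theta(q),\qquad q,\beta>0 .
\]
We have $V_\theta\to V$ as $\theta\uparrow1$. If $\delta\neq0$, this follows from Lemmas \ref{lem:zeros} and \ref{lem:contour}. If $\delta=0$, it follows from the absolute convergence of the arcsine series. By \eqref{limit}, $E=\kappa V$ is constant on $(0,\infty)$.
\smallskip

\noindent Next we show that $E$ and $L$ are invertible. This is clear from \eqref{asy} if $\delta=0$. Let $\delta\neq0$. By Lemma \ref{lem:Y}(iv), the entries in the first row of $V$ have distinct orders of growth. So no non-zero constant vector is annihilated by $V=\kappa^{-1}E$, and $E$ is invertible. Consequently $Y(t)$ is invertible for $\lambda>0$. By Lemma \ref{lem:Y}(ii), the function $\det Y(t)/\prod_r\Gamma(t+\gamma_r)$ is periodic. By Lemma \ref{lem:Y}(iv) and $\sum_r\gamma_r=\delta$, it tends to $\det L$ as $t\to+\infty$. Therefore
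\begin{equation}\label{det}
\det Y(t)=\det L\,\prod_r\Gamma(t+\gamma_r),
\end{equation}
and $\det L\neq0$. In particular the polynomials $p_j$ exist and are unique: their coefficients form the columns of $L^{-1}$.
\smallskip

\noindent The off-diagonal entries of $\kappa$ are bounded and $V(\lambda)\to0$. So, by \eqref{asy}, the $i$-th row of $E$ satisfies
\[
E_{i\cdot}=\kappa_{ii}(\lambda)(\lambda/2)^{-b_i}\big(L_{i\cdot}+o(1)\big)+o(1),\qquad\lambda\to+\infty .
\]
Neither $E_{i\cdot}$ nor $L_{i\cdot}$ vanishes. It follows that $\kappa_{ii}(\lambda)(\lambda/2)^{-b_i}$ has a limit $d_i\in(0,\infty)$, and that $E=\diag(d_i)L$. Dividing the $i$-th row of $\kappa$ by $d_i$ gives the stated normalisation, under which $U=VL^{-1}$. Together with \eqref{det} and $t+\gamma_r=(\lambda+\zeta_r)/2$, this proves {\tt a)} and {\tt b)}.
\smallskip

\noindent For {\tt c)}, the routing matrix of the dual is diagonally similar to $P^\top$, so \eqref{G} is preserved. With both factors normalised, \eqref{WH} becomes
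\[
-F(z)=\Delta^{-1}\hat\kappa(z)^\top\diag(c_i)\,\Delta\,\kappa(-z)
\]
for some $c_i>0$. The Bernstein function $\kappa_{ii}$ has no drift. By Karamata's Tauberian theorem and the monotone density theorem, its L\'evy tail is asymptotic to $(2x)^{-b_i}/\Gamma(1-b_i)$ as $x\downarrow0$. By the Abelian theorem for Fourier transforms of monotone functions \cite[Sections 1.7 and 4.3]{BGT}, $\kappa_{ii}(\lambda)\sim(\lambda/2)^{b_i}$ along the imaginary axis too. The same applies to $\hat\kappa_{ii}$.

As $z\to\ii\infty$, the $(i,i)$ entry on the right is therefore asymptotic to $c_i(z/2)^{\hat b_i}(-z/2)^{b_i}$. By Stirling's formula, $-F_{ii}(z)\sim z^{\hat b_i}(-z)^{b_i}$. Hence $c_i=2^{b_i+\hat b_i}=2^{A+\hat A-1}$.\qed

\subsection{Proof of Corollary \ref{two}}

The normalisation of $U$ does not depend on how the phases are labelled. So it suffices to treat $i=2$, $j=1$, for which $d=\delta$, $\mu_{rs}=\gamma_r+\gamma_s$ and $c=t+\delta-\gamma_4$.
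\smallskip

\noindent Write $\langle\cdot\rangle_\gamma$ to show the four parameters, and let $e_1,e_3$ be their elementary symmetric polynomials of degrees one and three. We use two known integrals:
\begin{align*}
\langle1\rangle_\gamma&=\frac{\prod_{r<s}\Gamma(\gamma_r+\gamma_s)}{\Gamma(e_1)},\\
\frac{\langle\Gamma(t\pm\tau)\rangle_\gamma}{\langle1\rangle_\gamma}&=\frac{\prod_{r=1}^3\Gamma(t+\gamma_r)}{\Gamma(t+e_1-\gamma_4)}\,
\FF{\gamma_1+\gamma_2,\ \gamma_1+\gamma_3,\ \gamma_2+\gamma_3}{e_1,\ t+e_1-\gamma_4}.
\end{align*}
The first is the de Branges--Wilson integral \cite{Wi}. The second is in \cite[Section 2.3(c)]{Ne}; its constant factor is fixed by letting $t\to\infty$. Both hold for positive parameters and extend by analytic continuation. The series converges when $\Re(t+\gamma_4)>0$, which is the case for $\lambda>0$.
\smallskip

\noindent For four parameters, $\mathcal R_\gamma(x)=e_1x+e_3$. Integrating \eqref{pearson} against an even function $f$ and shifting contours gives
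\[
\big\langle(e_1\tau^2+e_3)f(\tau)\big\rangle_\gamma=\Big\langle\frac{f(\tau+\frac12)-f(\tau-\frac12)}{2\tau}\Big\rangle_{\gamma+1/2}.
\]
The right-hand side is $0$ for $f=1$. For $f=\Gamma(t\pm\tau)$ it is $\langle\Gamma(t-\frac12\pm\tau)\rangle_{\gamma+1/2}$. In our setting $e_1=\delta$ and $v_2=-B_{21}$, so
\[
p_1(x)=-\frac{\delta x+e_3}{2\pi^2\Gamma(1+\delta)},\qquad p_2(x)=-\frac1{B_{21}\langle1\rangle_\gamma}.
\]
Formula \eqref{U} now reads
\[
U_{22}(\lambda)=\frac{\langle\Gamma(t\pm\tau)\rangle_\gamma}{G(\lambda)\langle1\rangle_\gamma},\qquad
U_{21}(\lambda)=\frac{B_{21}\,\langle\Gamma(t-\frac12\pm\tau)\rangle_{\gamma+1/2}}{2\pi^2\Gamma(1+\delta)\,G(\lambda)} .
\]
Inserting the two integrals, at $(t,\gamma)$ and at $(t-\frac12,\gamma+\frac12)$ respectively, completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{An} Y.~A. Antipov. Vector Riemann--Hilbert problem with almost periodic and meromorphic coefficients and applications. arXiv:1504.05571, 2015.

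\bibitem{As} S.~Asmussen. \emph{Applied Probability and Queues}. Springer, second edition, 2003.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Bi} G.~D. Birkhoff. The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations. \emph{Proc. Amer. Acad. Arts Sci.} 49, 1913.

\bibitem{Budd} T.~Budd. The peeling process on random planar maps coupled to an $O(n)$ loop model (with an appendix by L.~Chen). arXiv:1809.02012, 2018.

\bibitem{CC} M.~E. Caballero and L.~Chaumont. Conditioned stable L\'evy processes and the Lamperti representation. \emph{J. Appl. Probab.} 43, 2006.

\bibitem{CPR} L.~Chaumont, H.~Pant\'{\i} and V.~Rivero. The Lamperti representation of real-valued self-similar Markov processes. \emph{Bernoulli} 19, 2013.

\bibitem{DDK} S.~Dereich, L.~D\"oring and A.~E. Kyprianou. Real self-similar processes started from the origin. \emph{Ann. Probab.} 45, 2017.

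\bibitem{DTW} L.~D\"oring, L.~Trottner and A.~R. Watson. Markov additive friendships. arXiv:2308.09432, 2023.

\bibitem{Iv} J.~Ivanovs. Splitting and time reversal for Markov additive processes. \emph{Stochastic Process. Appl.} 127, 2017.

\bibitem{Ka} N.~M. Katz. \emph{Rigid Local Systems}. Princeton University Press, 1996.

\bibitem{KAMR} A.~Kisil, I.~D. Abrahams, G.~Mishuris and S.~Rogosin. The Wiener--Hopf technique, its generalisations and applications: constructive and approximate methods. arXiv:2107.06088, 2021.

\bibitem{Ku} A.~Kuznetsov. Analytic proof of Pecherskii--Rogozin identity and Wiener--Hopf factorization. \emph{Theory Probab. Appl.} 55, 2011.

\bibitem{KP} A.~Kuznetsov and J.~C. Pardo. Fluctuations of stable processes and exponential functionals of hypergeometric L\'evy processes. \emph{Acta Appl. Math.} 123, 2013.

\bibitem{deep1} A.~E. Kyprianou. Deep factorisation of the stable process. \emph{Electron. J. Probab.} 21, 2016.

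\bibitem{KPV} A.~E. Kyprianou, J.~C. Pardo and M.~Vidmar. Double hypergeometric L\'evy processes and self-similarity. \emph{J. Appl. Probab.} 58, 2021. arXiv:1904.06143.

\bibitem{deep2} A.~E. Kyprianou, V.~Rivero and B.~\c{S}eng\"ul. Deep factorisation of the stable process II: potentials and applications. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.

\bibitem{Ne} Yu.~A. Neretin. Index hypergeometric integral transform. arXiv:1208.3342, 2012.

\bibitem{Ra} E.~M. Rains. The noncommutative geometry of elliptic difference equations. arXiv:1607.08876, 2016.

\bibitem{Wi} J.~A. Wilson. Some hypergeometric orthogonal polynomials. \emph{SIAM J. Math. Anal.} 11, 1980.

\end{thebibliography}
\end{document}
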